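\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[width=40em]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorema*}{Theorem A}
\newtheorem*{theoremb*}{Theorem B}
\newtheorem*{theoremc*}{Theorem C}
\newtheorem*{theoremd*}{Theorem D}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dimqa}{\dim_{\mathrm{qA}}}
\newcommand{\dimloc}{\dim_{\mathrm{loc}}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}
\title[Quasi-doubling without separation]{Quasi-doubling of self-similar measures without separation conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

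\begin{abstract}
Hare, Hare and Troscheit proved that a self-similar measure on the line, with interval support and the weak separation condition, has finite quasi-Assouad dimension exactly when it satisfies a doubling inequality with subpolynomial loss. We prove this equivalence with no separation condition, and show that the dimension, when finite, is at most $\max_j\log p_j/\log r_j$.

If weak separation is retained, then the support may be any self-similar set in $\R^d$, and the dimension, when finite, is the maximum local dimension. The same formula holds for interval supports when the parameters are algebraic or the asymptotic gap weak separation condition is satisfied. In the latter setting this answers a question of the same authors.

Two examples mark the limits of these results. Without separation, the upper bound can be attained while being arbitrarily far above every local dimension. In the plane the equivalence itself fails, even when the support is a square.
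\end{abstract}

\maketitle

\section{Introduction}

The Assouad dimension of a measure $\mu$ is the critical exponent for the ratios $\mu(B(x,R))/\mu(B(x,r))$, taken over all points of the support and all scales $r<R$. It is finite precisely for doubling measures, see \cite{FH,KLV}. Doubling is a severe restriction on a self-similar measure whose pieces touch or overlap. For this reason Hare, Hare and Troscheit \cite{HHT}, adapting a notion of L\"u and Xi \cite{LuXi} for sets, introduced the quasi-Assouad dimension $\dimqa\mu$, which compares only scales with $r\le R^{1+\delta}$.

We call $\mu$ \emph{weakly quasi-doubling} if for each $\varepsilon>0$ there is $C_\varepsilon>0$ with
\begin{equation}\label{wqd}
\mu(B(x,r))\ge C_\varepsilon r^{\varepsilon}\mu(B(x,2r))\qquad(x\in\supp\mu,\ 0<r<1).
\end{equation}
This is necessary for $\dimqa\mu<\infty$. Theorem A of \cite{HHT} says that it is also sufficient for self-similar measures with support $[0,1]$ that satisfy the weak separation condition. Under the more general asymptotic gap weak separation condition, the same paper characterizes finiteness by a stronger inequality, called \emph{quasi-doubling} (Definition~\ref{qd}). Theorem B of \cite{HHT} identifies $\dimqa\mu$ with the maximum local dimension for the subclass of generalized regular measures. This had been known under strong separation \cite{FH}.

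Later, Hare and Hare \cite{HH} extended the finiteness criterion to the intermediate $\Phi$-dimensions, again assuming weak separation and interval support, and Hare and Troscheit \cite{HT} treated the quasi-lower dimension of measures of finite type. We know of no earlier criterion that applies to arbitrary overlaps.

Our first result removes the separation hypothesis. For a self-similar measure with contraction ratios $r_j$ and probabilities $p_j$, put
\[
\beta=\max_j\frac{\log p_j}{\log r_j}.
\]

\begin{theorema*}
Let $\mu$ be any self-similar measure on $\R$ whose support is an interval. Then $\dimqa\mu<\infty$ if and only if $\mu$ is weakly quasi-doubling, and in that case $\dimqa\mu\le\beta$.
\end{theorema*}

The maps may have unequal ratios and may reverse orientation. Theorem~\ref{finite} shows moreover that it is enough to test the measure near the finitely many endpoints of the first level intervals.

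Our second result determines the dimension. We write $D$ for the upper Minkowski dimension of $\mu$, which is at least every upper local dimension; see Section~\ref{sect:basic}.

\begin{theoremb*}
Let $\mu$ be a self-similar measure for which one of the following holds.
\begin{enumerate}
\item[(a)] The support is an interval, and the local dimension at both of its endpoints is $D$.
\item[(b)] The support is an interval, and the endpoint separation condition (Definition~\ref{sep}) holds.
\item[(c)] The weak separation condition holds, and the support is an arbitrary self-similar set in $\R^d$.
\end{enumerate}
If $\mu$ is weakly quasi-doubling, which is automatic in case (a), then
\[
\dimqa\mu=D=\max_{x}\dimloc\mu(x).
\]
Otherwise $\dimqa\mu=\infty$.
\end{theoremb*}

Case (a) contains Theorem B of \cite{HHT}, with no separation assumption, and applies to every unbiased Bernoulli convolution with ratio in $[1/2,1)$. Case (b) covers all systems with algebraic parameters and all systems with the asymptotic gap weak separation condition. It was asked in \cite{HHT} whether $\dimqa\mu$ is the maximum local dimension for weakly comparable measures. Case (b) shows that it is, under the separation condition used there.

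It is natural to hope that the conclusion of Theorem B holds for every self-similar measure. This is false. The formula can fail for interval supports, and the bound in Theorem A is then the best possible.

\begin{theoremc*}
For every $\beta_0>6$ there is a self-similar measure $\mu$ with support $[0,1]$ and maximum local dimension $6$ such that $\dimqa\mu=\beta=\beta_0$.
\end{theoremc*}

In higher dimensions even the finiteness criterion fails without separation.

\begin{theoremd*}
There is a self-similar measure with support $[0,1]^2$ which is quasi-doubling and has infinite quasi-Assouad dimension.
\end{theoremd*}

We do not know whether \eqref{wqd} implies finiteness for measures on $\R$ that have neither interval support nor weak separation. Our examples use orientation reversing maps, and we do not know whether these are needed.

The covering weights $P(x,r)$ used below are essentially those of \cite{HHT}, and our decomposition by exits is related to the edge path arguments there. The examples combine the transversality method \cite{PS} with a nested choice of parameters. The latter is modelled on the constructions of super-exponentially close cylinders by Baker \cite{Baker} and by B\'ar\'any and K\"aenm\"aki \cite{BK}.

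Section~\ref{sect:basic} recalls the definitions, and Section~\ref{sect:IFS} collects estimates for iterated function systems. Theorem A is proved in Section~\ref{sect:finite} and Theorem B in Section~\ref{sect:dim}. The two examples are constructed in Section~\ref{sect:ex}.

\section{Basic properties of the quasi-Assouad dimension}\label{sect:basic}

Measures are compactly supported Borel probability measures, and balls are closed. For $\delta>0$ let $H(\delta)$ be the infimum of those $\sigma$ for which there is $C$ with
\[
\mu(B(x,R))\le C(R/r)^\sigma\mu(B(x,r))\qquad(x\in\supp\mu,\ 0<r\le R^{1+\delta},\ R\le 1).
\]
The \textbf{quasi-Assouad dimension} is $\dimqa\mu=\sup_{\delta>0}H(\delta)$.

\begin{definition}[\cite{HHT}]\label{qd}
The measure $\mu$ is \textbf{quasi-doubling} if, whenever $\varepsilon>0$ and $G>0$ is non-decreasing with $\log G(r)/\log r\to0$ as $r\to0$, there is $c>0$ such that $\mu(B(x,G(r)r))\ge cr^\varepsilon\mu(B(x,2r))$ for $x\in\supp\mu$ and $0<r<1$.
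\end{definition}

We use two facts from \cite[Propositions 2.4 and 4.2]{HHT}, valid for all measures. First, $\dimqa\mu$ is at least the upper local dimension at every point of the support. Second, if $\dimqa\mu<\infty$ then $\mu$ is quasi-doubling, and hence weakly quasi-doubling.

Put $f_x(t)=-\log\mu(B(x,e^{-t}))$. The local dimension $\dimloc\mu(x)$ is $\lim_{t\to\infty}f_x(t)/t$ when this exists, and the \textbf{upper Minkowski dimension} \cite{FFK} is
\[
D=\limsup_{t\to\infty}\ \sup_{x\in\supp\mu}f_x(t)/t .
\]

Most estimates will concern radii that are at least $e^{-m}$. A term $o(m)$ is always uniform in the points, radii and words involved. Thus $f_x(t)\le Dt+o(m)$ for $0\le t\le m$, and \eqref{wqd} says that $f_x(t+1)-f_x(t)\le o(m)$ for such $t$. Directly from the definition, $\dimqa\mu\le\sigma$ provided that
\begin{equation}\label{crit}
R^{-\sigma}\mu(B(x,R))\le e^{o(m)}s^{-\sigma}\mu(B(x,s))\qquad(x\in\supp\mu,\ e^{-m}\le s\le R<1).
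\end{equation}

\section{Self-similar iterated function systems}\label{sect:IFS}

\subsection{Notation and separation conditions}
Let $\{S_j\}$ be a finite family of similarities of $\R^d$ with ratios $r_j\in(0,1)$, and let $p_j>0$ be probabilities. The self-similar measure satisfies $\mu=\sum_jp_jS_j\mu$, where $S_j\mu=\mu\circ S_j^{-1}$. We assume that $K=\supp\mu$ is not a point, so that $D>0$, and we normalize its diameter to be $1$. Put $\lambda=\min r_j$ and $\rho=\max r_j$.

For a finite word $u$, the map $S_u$ and the numbers $r_u,p_u$ have their usual meaning, and $u^-$ is $u$ without its last letter. We write
\[
K_u=S_u(K),\qquad x_u=S_u^{-1}(x),\qquad \ell(u)=-\log r_u.
\]
Note that $p_u\ge r_u^\beta$. Let $\Lambda(r)=\{u:r_u\le r<r_{u^-}\}$ for $r<1$, let $\Lambda(r)$ consist of the empty word for $r\ge1$, and set
\[
P(x,r)=\sum_{u\in\Lambda(r),\ x\in K_u}p_u .
\]
This is non-decreasing in $r$.

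An \emph{antichain} is a set of words none of which is a prefix of another. For any antichain $\mathcal W$,
\begin{equation}\label{anti}
\mu(B(x,s))\ge\sum_{w\in\mathcal W}p_w\,\mu(B(x_w,s/r_w)).
\end{equation}
The words with $\rho^{k+1}<r_w\le\rho^k$ form an antichain, which we call the $k$th \emph{generation}. The words with $r_w>\lambda e^{-m}$ lie in $O(m)$ generations.

\begin{lemma}\label{basic}
Let $x\in K$ and $e^{-m}\le s\le R\le1$. Then
\begin{enumerate}
\item[(a)] $(\lambda R)^\beta\le P(x,R)\le\mu(B(x,R))$, and in particular $D\le\beta$;
\item[(b)] $\mu(B(x,s))\ge(\lambda s/R)^\beta P(x,R)$;
\item[(c)] $\sum_{w:\,x\in K_w,\ r_w>\lambda s}p_wr_w^{-D}\le e^{o(m)}s^{-D}\mu(B(x,s))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear, and (b) follows from (a) and \eqref{anti}. For (c), apply \eqref{anti} to each generation and use $\mu(B(x_w,s/r_w))\ge e^{-o(m)}(s/r_w)^D$.
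\end{proof}

\begin{definition}\label{sep}
The \textbf{weak separation condition} \cite{LN,Zerner} holds if there is $M$ such that, for all $x$ and $r\le1$, at most $M$ distinct maps $S_u$ with $u\in\Lambda(r)$ satisfy $K_u\cap B(x,r)\ne\varnothing$.

When $K=[0,1]$, the \textbf{endpoint separation condition} holds if there are $\kappa$ and $N$ such that, for all small $r$, each interval of length $r^\kappa$ contains at most $N$ points that are endpoints of intervals $K_u$ with $r_u\ge r$.
\end{definition}

The asymptotic gap weak separation condition of \cite{HHT} keeps distinct left endpoints of level $\Lambda(r)$ at distance $r^{1+o(1)}$, and likewise distinct right endpoints. It therefore implies endpoint separation with $\kappa=N=2$. If all coefficients of the $S_j$ are algebraic, then the endpoints of $K_u$ lie in a fixed number field and have height $e^{O(|u|)}$. Liouville's inequality then gives endpoint separation with $N=1$.

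\subsection{Exits}
In this subsection $K=[0,1]$. An \emph{exit of $x$ above scale $R$} is a word $wj$, with $j$ a letter, such that $r_w>R$ and $x\in K_w\setminus K_{wj}$. These exits, together with the words $u\in\Lambda(R)$ for which $x\in K_u$, form a maximal antichain. Hence
\begin{equation}\label{exit}
\mu=\sum_{u\in\Lambda(R),\ x\in K_u}p_uS_u\mu+\sum_{v\text{ exit}}p_vS_v\mu .
\end{equation}
If $S_v(a)$, $a\in\{0,1\}$, is the endpoint of $K_v$ nearest to $x$, then
\begin{equation}\label{exitmass}
S_v\mu(B(x,r))\le\mu(B(a,r/r_v)).
\end{equation}

\begin{lemma}\label{alpha}
For $a\in\{0,1\}$ there is $\alpha_a\in[0,D]$ such that both $\mu(B(a,t))$ and $P(a,t)$ equal $t^{\alpha_a+o(1)}$ as $t\to0$.
\end{lemma}

\begin{proof}
If $a\in K_w$ then $a_w\in\{0,1\}$. So every exit $wj$ of $a$ has $\dist(a,K_{wj})\ge cr_w$ for a fixed $c>0$, and $P(a,t)\le\mu(B(a,t))\le P(a,t/c)$.

Let $M(\sigma)$ be the $2\times2$ matrix with entries $M_{bb'}=\sum_{S_j(b')=b}p_jr_j^{-\sigma}$. Let $\alpha_a$ be the abscissa of convergence of
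\[
\sum_{u:\,a\in K_u}p_ur_u^{-\sigma}=\sum_{n\ge0}(M(\sigma)^n\mathbf 1)_a .
\]
For $\sigma<\alpha_a$ we have $P(a,t)=O(t^\sigma)$. For $\sigma>\alpha_a$, some irreducible block of $M(\sigma)$ accessible from $a$ has spectral radius at least $1$. Its Perron vector $\xi$, extended by zero, satisfies $M(\sigma)\xi\ge\xi$. The identity
\[
P(b,t)=\sum_{b'}\sum_{S_j(b')=b}p_jP(b',t/r_j)\qquad(t<1)
\]
gives $P(b,t)\ge c'\xi_bt^\sigma$ by induction on the scale. Hence $P(a,t)\ge c''t^\sigma$.
\end{proof}

An \emph{edge} is a pair $\zeta=(j,a)$ such that $z_\zeta=S_j(a)$ lies in $(0,1)$. Put $\alpha_\zeta=\alpha_a$. The \emph{outer side} of $\zeta$ is the open half-line at $z_\zeta$ that is disjoint from $K_j$. Let $J_\zeta(t)$ be the set of points on the outer side whose distance from $z_\zeta$ lies in $[t/3,2t/3]$.

Each exit $wj$ of $x$ determines an edge $\zeta=(j,a)$, with $S_{wj}(a)$ the endpoint nearest to $x$. The point $x_w$ lies on the outer side of this edge.

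\subsection{Extremal sequences}
We return to general $K$. A sequence $(y_i,n_i)$ in $K\times(0,\infty)$ is \emph{extremal} if $n_i\to\infty$ and $f_{y_i}(n_i)/n_i\to D$. Such sequences exist by the definition of $D$. We call it \emph{reduced} if, in addition, there are $s_i\to D$ and $C$ with
\begin{equation}\label{reduced}
P(y_i,r)\le Cr^{s_i}\qquad(\lambda e^{-n_i}\le r\le1).
\end{equation}
The next lemma is a variant of Pliss's lemma \cite{Pliss}.

\begin{lemma}\label{pliss}
If $(y_i,n_i)$ is extremal, there are words $w_i$ with $y_i\in K_{w_i}$ such that $((y_i)_{w_i},\,n_i-\ell(w_i))$ is a reduced extremal sequence.
\end{lemma}

\begin{proof}
Drop the index and put $s=f_y(n)/n-n^{-1/2}$, which we may assume is positive. Among the words $w$ with $y\in K_w$ and $\ell(w)\le n$, choose one maximizing $f_{y_w}(n-\ell(w))-s(n-\ell(w))$. Write $(y',n')=(y_w,n-\ell(w))$. The maximum is at least $\sqrt n$, so the new sequence is extremal.

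Let $e^{-n'}/\lambda\le r\le1$. By maximality, each $u\in\Lambda(r)$ with $y'\in K_u$ satisfies $f_{y'_u}(n'-\ell(u))\le f_{y'}(n')-s\ell(u)$. Now \eqref{anti} gives
\[
e^{-f_{y'}(n')}\ge P(y',r)\,r^{-s}e^{-f_{y'}(n')},
\]
so $P(y',r)\le r^s$. Monotonicity of $P$ handles the remaining $r$.
\end{proof}

\section{Measures with finite quasi-Assouad dimension}\label{sect:finite}

The following result contains Theorem A.

\begin{theorem}\label{finite}
For a self-similar measure $\mu$ with support $[0,1]$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\dimqa\mu<\infty$;
\item[(ii)] $\mu$ is weakly quasi-doubling;
\item[(iii)] $\mu(J_\zeta(t))\ge t^{\alpha_\zeta+o(1)}$ as $t\to0$, for every edge $\zeta$;
\item[(iv)] $\dimqa\mu\le\beta$.
\end{enumerate}
\end{theorem}

\begin{proof}
We know that (iv) implies (i) and that (i) implies (ii). The ball concentric with $J_\zeta(t)$ and eight times as large contains $B(z_\zeta,t/2)$, whose measure is at least $p_j\mu(B(a,t/2))$. Thus (ii) implies (iii). From now on assume (iii).

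Write $\theta(x,s)=s^{-\beta}\mu(B(x,s))$. By \eqref{anti} and the inequality $p_w\ge r_w^\beta$,
\begin{equation}\label{theta}
\theta(x,s)\ge\sum_{w\in\mathcal W}p_wr_w^{-\beta}\,\theta(x_w,s/r_w)\quad\text{for antichains }\mathcal W,
\qquad \theta(x,s)\ge\theta(x_w,s/r_w).
\end{equation}
A \emph{triple} is $\tau=(\zeta,y,s)$, where $\zeta$ is an edge, $y\in[0,1]$ is on its outer side and $0<s\le1$. Put
\[
t(\tau)=|y-z_\zeta|,\qquad\theta(\tau)=\theta(y,s),\qquad G(\tau)=\max\{t(\tau),s\}^{\alpha_\zeta-\beta}.
\]
Let $\Delta(m)$ be the supremum of $\log(G(\tau)/\theta(\tau))$ over the triples with $s\ge e^{-m}$. It is non-decreasing and at most $\beta m+O(1)$.

\smallskip
\textbf{Step 1: the mass of the exits.} Let $e^{-m}\le s\le R<1$ and $0\le\eta\le m$. Suppose that $wj$ is an exit of $x$ above scale $R$, with edge $\zeta$, such that $r_w\le e^{-\eta}$ and $K_{wj}$ meets $B(x,R)$. Then $(\zeta,x_w,s/r_w)$ is a triple whose value of $G$ is at least $(R/r_w)^{\alpha_\zeta-\beta}$. By \eqref{exitmass} and Lemma~\ref{alpha},
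\[
S_{wj}\mu(B(x,R))\le e^{o(m)}(R/r_w)^{\alpha_\zeta}\le e^{o(m)+\Delta(m-\eta)}(R/r_w)^\beta\,\theta(x_w,s/r_w).
\]
We sum over $j$, then over the $w$ in one generation using \eqref{theta}, and then over generations. This gives
\begin{equation}\label{late}
\sum_{wj\text{ exit},\ r_w\le e^{-\eta}}p_{wj}S_{wj}\mu(B(x,R))\le e^{o(m)+\Delta(m-\eta)}R^\beta\theta(x,s).
\end{equation}
By Lemma~\ref{basic}(b), the first sum in \eqref{exit} has total mass $P(x,R)\le\lambda^{-\beta}R^\beta\theta(x,s)$. Taking $\eta=0$, we see that \eqref{crit} with $\sigma=\beta$ will follow once we prove $\Delta(m)\le o(m)$.

Suppose instead that $c=\limsup\Delta(m)/m>0$. Then $\Delta(m')\le cm'+o(m)$ for $0\le m'\le m$. Let $m\to\infty$ along a sequence for which there are triples $\tau_0$, with $s\ge e^{-m}$, whose values $G_0=G(\tau_0)$ and $\theta_0=\theta(\tau_0)$ satisfy $G_0=\theta_0e^{cm+o(m)}$. For $\eta\ge0$ let
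\[
\cB(\eta)=\{\tau:\ s\ge e^{-m},\ \theta(\tau)\le\theta_0,\ G(\tau)\ge G_0e^{-\eta}\}.
\]
We only use $\eta=o(m)$. Then each $\tau\in\cB(\eta)$ has $G(\tau)/\theta(\tau)\ge e^{cm-o(m)}$. If $t(\tau)\le s$, then $J_\zeta(s)\subseteq B(y,s)$, and (iii) gives $G(\tau)/\theta(\tau)\le e^{o(m)}$. So $t(\tau)>s$ for large $m$. Since $\theta(\tau)\ge\lambda^\beta$, we also have $t(\tau)\le e^{-cm/\beta+o(m)}$.

\smallskip
\textbf{Step 2: every triple has a successor.} Let $\tau=(\zeta,y,s)\in\cB(\eta)$, and write $t=t(\tau)$ and $J=J_\zeta(t)\subseteq B(y,t)$. By (iii), $\mu(J)\ge t^\beta G_0e^{-o(m)}$.

Decompose $\mu(J)$ by \eqref{exit}, with $x=y$ and $R=t$. The first sum contributes at most $t^\beta G_0e^{-cm+o(m)}$. By \eqref{late}, the exits with $r_w\le e^{-\eta_*}$ contribute at most $t^\beta G_0e^{-c\eta_*+o(m)}$. We can therefore choose $\eta_*=o(m)$, independently of $\tau$, so that these two parts together are at most $\mu(J)/2$.

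The weights of the exits sum to at most $1$. Hence some exit $v=wj$ with $r_w>e^{-\eta_*}$ has $S_v\mu(J)\ge\mu(J)/2$. If $\zeta'=(j,a')$ is its edge, then \eqref{exitmass} yields
\begin{equation}\label{succ}
t^{\alpha_{\zeta'}-\beta}\ge G_0e^{-o(m)} .
\end{equation}
The interval $K_v$ meets $J$ and misses $y$. So its endpoint $S_v(a')$ lies between $y$ and $z_\zeta$, at a distance from $z_\zeta$ in $[t/3,t)$, and $K_v$ extends from there in the direction of $z_\zeta$. As $t\to0$ and there are only finitely many edges, $w$ is not empty.

Put $\tau'=(\zeta',y_w,s/r_w)$. By \eqref{theta} and \eqref{succ},
\[
\theta(\tau')\le\theta_0,\qquad G(\tau')\ge(t/r_w)^{\alpha_{\zeta'}-\beta}\ge G_0e^{-o(m)}.
\]
Thus for each $\eta=o(m)$ there is $\eta^+=o(m)$, with $\eta^+\ge\eta$, such that every triple in $\cB(\eta)$ has a successor in $\cB(\eta^+)$. The radius of the successor is larger by a factor of at least $1/\rho$.

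\smallskip
\textbf{Step 3: each edge has only one bad scale.} We claim that if $\tau=(\zeta,y,s)$ and $\tilde\tau=(\zeta,\tilde y,\tilde s)$ both lie in $\cB(\eta)$, then $t(\tilde\tau)\ge t/3$, where $t=t(\tau)$.

Suppose not, and let $v$ be the exit found for $\tau$ in Step 2. Then $\tilde y$ is within distance $t$ of $S_v(a')$, on the same side as $K_v$. Put $R=t/r_v$, which tends to $0$. Every $K_u$ with $u\in\Lambda(R/\lambda)$ and $a'\in K_u$ has length greater than $R$, and so contains $\tilde y_v$. Therefore
\[
P(\tilde y_v,R/\lambda)\ge P(a',R/\lambda)\ge R^{\alpha_{\zeta'}}e^{-o(m)}.
\]
Since $\tilde s/r_v\le R$, it follows from \eqref{theta}, Lemma~\ref{basic}(b) and \eqref{succ} that
\[
\theta(\tilde\tau)\ge\theta(\tilde y_v,\tilde s/r_v)\ge R^{\alpha_{\zeta'}-\beta}e^{-o(m)}\ge G_0e^{-o(m)}>\theta_0 .
\]
This contradiction proves the claim.

\smallskip
\textbf{Step 4: conclusion.} Let $\eta_0=0$ and $\eta_{i+1}=(\eta_i+\beta\log3)^+$, in the notation of Step 2. The sets of edges occurring in $\cB(\eta_i)$ increase with $i$. So for some $i$, no larger than the number of edges, the same edges occur in $\cB(\eta_i)$ and in $\cB(\eta_{i+1})$.

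Each $\tau\in\cB(\eta_{i+1})$ then shares its edge with some $\tilde\tau\in\cB(\eta_i)$, and Step 3 gives $G(\tau)\ge3^{-\beta}G(\tilde\tau)$. Thus $\cB(\eta_{i+1})=\cB(\eta_i+\beta\log3)$. This set contains $\tau_0$, and it contains a successor of each of its members. That is impossible, because the radii of successors grow geometrically and are at most $1$.
\end{proof}

\section{Quasi-Assouad dimension and local dimensions}\label{sect:dim}

By the facts recalled in Section~\ref{sect:basic}, Theorem B follows if in each case we prove that $\dimqa\mu\le D$ and find a point of local dimension $D$.

\subsection{Endpoints of maximal dimension}

\begin{proof}[Proof of Theorem B(a)]
Here $\alpha_0=\alpha_1=D$. By \eqref{exit}, \eqref{exitmass} and Lemma~\ref{basic}(c), for $e^{-m}\le s\le R<1$ we have
\[
\mu(B(x,R))\le e^{o(m)}\sum_{w:\,x\in K_w,\ r_w>\lambda R}p_w(R/r_w)^D\le e^{o(m)}(R/s)^D\mu(B(x,s)).
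\]
This is \eqref{crit} with $\sigma=D$.
\end{proof}

The definition of a generalized regular measure in \cite{HHT} implies that
\[
P(a,\lambda^n)\le e^{o(n)}\inf_{x\in K}\mu(B(x,\lambda^n))\qquad(a=0,1),
\]
so such measures fall under case (a). So does every measure with $\alpha_0=\alpha_1=\beta$, which gives the following.

\begin{corollary}
For every $\lambda\in[1/2,1)$, the unbiased Bernoulli convolution with ratio $\lambda$ has quasi-Assouad dimension $\log2/|\log\lambda|$.
\end{corollary}

\subsection{Separated endpoints}
Let $K=[0,1]$ and fix $\sigma$ with $\max\{\alpha_0,\alpha_1\}\le\sigma\le D$. Define
\[
\Psi(x,s,R)=s^{-\sigma}\mu(B(x,s))+\sum_{u:\,x\in K_u,\ \lambda s<r_u\le R}p_ur_u^{-\sigma}.
\]

\begin{lemma}\label{maxpr}
If $\mu$ is weakly quasi-doubling and satisfies the endpoint separation condition, then
\[
R^{-\sigma}\mu(B(x,R))\le e^{o(m)}\Psi(x,s,R)\qquad(x\in K,\ e^{-m}\le s\le R<1).
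\]
\end{lemma}

\begin{proof}
Let $\Delta(m)$ now be the supremum of the logarithm of $R^{-\sigma}\mu(B(x,R))/\Psi(x,s,R)$ over this range. The ratio is at most $1/P(x,R)\le(\lambda R)^{-\beta}$. Suppose that $c=\limsup\Delta(m)/m>0$. Along a sequence of $m$, take $x,s,R$ for which the ratio is $e^{cm+o(m)}$. Then $R\le e^{-cm/\beta+o(m)}$.

Fix $0<\delta<1$ with $\max\{1,\kappa\}\delta<c/\beta$, and use \eqref{exit} at scale $e^{-\delta m}$. By endpoint separation, the exits $v$ for which $K_v$ meets $B(x,R)$ give at most $N$ different distances $\dist(x,K_v)$.

Let $s\le r\le R$ and $\varphi(r)=r^{-\sigma}\mu(B(x,r))$. The first sum in \eqref{exit} contributes to $\varphi(r)$ at most
\[
e^{\Delta((1-\delta)m)}\sum_{w\in\Lambda(e^{-\delta m}),\ x\in K_w}p_wr_w^{-\sigma}\Psi(x_w,s/r_w,r/r_w)\le e^{\Delta((1-\delta)m)}\Psi(x,s,R).
\]
Put $E=(1+e^{\Delta((1-\delta)m)})\Psi(x,s,R)$, and note that $\varphi(s)\le E$. If no exit meets $B(x,r)$, then $\varphi(r)\le E$.

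Otherwise let $d\le r$ be the largest distance from $x$ to an exit meeting $B(x,r)$, and let $d'=\max\{d,s\}$. Each such exit satisfies $S_v\mu(B(x,2d'))\ge\mu(B(a,d'/r_v))$, with $a$ as in \eqref{exitmass}. Since $\alpha_a\le\sigma$, comparison with \eqref{exitmass} shows that the exits contribute at most $e^{o(m)}\varphi(2d')$ to $\varphi(r)$. By weak quasi-doubling,
\[
\varphi(r)\le E+e^{o(m)}\varphi(r'),\qquad r'=\max\{d/2,s\}.
\]
Either $r'=s$, or fewer of the $N$ distances lie in $[0,r']$ than in $[0,r]$. After at most $N+1$ steps we obtain $\varphi(R)\le e^{o(m)}E$. This gives $c\le(1-\delta)c$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem B(b)]
Lemma~\ref{maxpr} with $\sigma=D$ and Lemma~\ref{basic}(c) give \eqref{crit}, so $\dimqa\mu\le D$.

If some $\alpha_a$ equals $D$, we are done. Otherwise take $\sigma=\max\{\alpha_0,\alpha_1\}$ and $\sigma<s'<s''<D$, and let $(y_i,n_i)$ be a reduced extremal sequence. For large $i$ we have $f_{y_i}(n_i)\ge s'n_i$ and $s_i\ge s''$.

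Suppose that $m\le n_i$ and $f_{y_i}(m)\ge s'm$, and let $m/4\le t\le m/2$. We apply Lemma~\ref{maxpr}, bounding the sum in $\Psi$ one generation at a time by \eqref{reduced}. This gives
\[
e^{\sigma t-f_{y_i}(t)}\le e^{o(m)}\bigl(e^{(\sigma-s')m}+e^{(\sigma-s'')t}\bigr)\le e^{(\sigma-s')t},
\]
provided that $m$ exceeds some $m_0$ independent of $i$. By downward induction, $f_{y_i}(t)\ge s't$ for $m_0\le t\le n_i/2$.

A limit point $y$ of $(y_i)$ therefore has $f_y(t+1)\ge s't$ for all $t\ge m_0$. Letting $s'\to D$ gives $\dimloc\mu(y)=D$.
\end{proof}

\begin{corollary}
A weakly comparable self-similar measure with support $[0,1]$ that satisfies the asymptotic gap weak separation condition has $\dimqa\mu=\max_x\dimloc\mu(x)$.
\end{corollary}

\begin{proof}
Such a measure has $\dimqa\mu<\infty$ by \cite[Proposition 5.2]{HHT}, and Theorem B(b) applies.
\end{proof}

\subsection{Weak separation in $\R^d$}
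Assume that $\mu$ is weakly quasi-doubling and satisfies the weak separation condition with constant $M$.

Fix $x\in K$ and $a\ge0$. Consider the maps $g=S_u$, $u\in\Lambda(e^{-a})$, for which $g(K)$ meets $B(x,e^{-a})$; there are at most $M$ of them. The \emph{weight} of $g$ is the sum of $p_u$ over the $u\in\Lambda(e^{-a})$ with $S_u=g$. Its \emph{departure time} is $-\log\dist(x,g(K))\in[a,\infty]$.

Suppose that $a\le b\le b'$ and that no departure time lies in $[b,b'+1)$. Among the maps with departure time at least $b$, let $g=S_u$ have the largest weight $W$. Choose $y'\in K$ with $|g(y')-x|\le e^{-b'-1}$. Then
\begin{equation}\label{heavy}
e^{-f_x(b)}\le MW,\qquad f_x(b')-f_x(b)\le f_{y'}(b'+1-\ell(u))+\log M.
\end{equation}
Indeed, the first inequality is clear, and the second follows from it because $\mu(B(x,e^{-b'}))\ge W\mu(B(y',e^{-b'-1}/r_u))$. In particular, $f_x(b')-f_x(b)\le D(b'-a)+o(m)$ when $b'=O(m)$.

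We can always find a long interval without departures. Given $0<\eta<1$ and large $m$, the $M+1$ intervals $[a+\eta^{2i}m,\,a+\eta^{2i-1}m+1)$, $1\le i\le M+1$, are disjoint. So there is $h$ such that
\begin{equation}\label{window}
\eta^{2M+1}m\le h\le\eta m,\quad\text{and no departure time lies in }[a+\eta h,\,a+h+1).
\end{equation}

\begin{lemma}\label{lip}
For $x\in K$ and $0\le a\le b\le m$, we have $f_x(b)-f_x(a)\le D(b-a)+o(m)$.
\end{lemma}

\begin{proof}
Remove from $[a,b]$ the points at distance less than $1$ from a departure time. Across the removed part, $f_x$ grows by $o(m)$, by weak quasi-doubling. At most $M+1$ intervals remain, and \eqref{heavy} applies to each. This proves the lemma with $D'=(M+1)D$ in place of $D$.

Now fix $\eta$ and take $h$ as in \eqref{window}. Use the bound just proved on $[a,a+\eta h]$, and \eqref{heavy} on $[a+\eta h,a+h]$. This gives
\[
f_x(a+h)-f_x(a)\le(D+D'\eta)h+o(m).
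\]
Repeat the argument from $a+h$. After a bounded number of steps we pass $b$, and obtain $f_x(b)-f_x(a)\le(D+D'\eta)(b-a+\eta m)+o(m)$. As $\eta$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem B(c)]
Lemma~\ref{lip} is \eqref{crit} with $\sigma=D$. It remains to find a point of local dimension $D$.

For pairs in $K\times(0,\infty)$, call $(y',n')$ a \emph{satellite} of $(y,n)$ if there is a word $u$ with
\[
y\notin K_u,\qquad\ell(u)+n'\le n,\qquad|S_u(y')-y|\le e^{-\ell(u)-n'}.
\]
We claim that there is no chain $(y^0,n^0),\dots,(y^M,n^M)$ with $n^M\ge\log M$ in which each pair is a satellite of the one before. Suppose there is, with words $u_1,\dots,u_M$. Put $v_i=u_1\cdots u_i$, $x^i=S_{v_i}(y^i)$ and $r=r_{v_M}$. Then $|x^i-x^{i-1}|\le re^{-n^M}$, so all the $x^i$ lie in $B(x^0,r)$. Extend each $v_i$ to a word of $\Lambda(r)$ whose cylinder contains $x^i$. For $i'>i$, the cylinder chosen for $i'$ lies in $K_{v_{i+1}}$, which misses $x^i$. So we have $M+1$ distinct maps, contrary to weak separation.

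Consequently there is an extremal sequence $(y_i,n_i)$ no subsequence of which has an extremal sequence of satellites. Thus there is $\varepsilon\in(0,D)$ such that, for all large $i$,
\begin{equation}\label{nosat}
f_{y'}(n')<(D-\varepsilon)n'\quad\text{for every satellite $(y',n')$ of $(y_i,n_i)$ with $n'\ge1/\varepsilon$.}
\end{equation}
If $y\in K_w$, then a satellite of $(y_w,n-\ell(w))$ is also a satellite of $(y,n)$. By Lemma~\ref{pliss} we may therefore assume that the sequence is reduced.

Fix $s'\in(D-\varepsilon/2,D)$, and $\eta>0$ with $D\eta<(D-s')/2$. Write $f=f_{y_i}$, and let $m=m_i$ be the largest integer in $[0,n_i]$ with $f(m)\le s'm$. We claim that $(m_i)$ is bounded. Suppose that $m\to\infty$ along a subsequence. By Lemma~\ref{lip} and extremality, $m=o(n_i)$.

Apply \eqref{window} and \eqref{heavy} with $x=y_i$, $a=m$, $b=m+\eta h$ and $b'=m+h$. Lemma~\ref{lip} gives $f(b)\le s'm+D\eta h+o(m)$. Hence, by \eqref{reduced} and the choice of $\eta$,
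\[
W\ge e^{-f(b)}/M>P(y_i,e^{-m})
\]
for large $i$. It follows that $y_i\notin g(K)$. So $(y',n')$, with $n'=b'+1-\ell(u)=h+O(1)$, is a satellite of $(y_i,n_i)$. The maximality of $m$ gives $f(b')\ge s'(b'-1)$, and \eqref{heavy} then yields
\[
f_{y'}(n')\ge(s'-D\eta)h-o(m)\ge(D-3\varepsilon/4)h-o(m).
\]
This contradicts \eqref{nosat}, and the claim is proved.

A limit point $y$ of $(y_i)$ thus satisfies $f_y(m+1)\ge s'm$ for all large integers $m$. Letting $s'\to D$ completes the proof.
\end{proof}

\section{Two examples}\label{sect:ex}

\subsection{The iterated function system}
Fix $\beta>6$. All maps will have ratio $\lambda=1/10$. A \emph{pair} $c$ with centre $d_c$ consists of two letters $c^\pm$, with maps $S_{c^\pm}(x)=d_c\pm\lambda x$. The alphabet consists of:
\begin{itemize}
\item the letter $0$, with $S_0(x)=\lambda x$;
\item a pair $\mathsf e$ with centre $0.9$;
\item ten pairs $\mathsf g_1,\dots,\mathsf g_{10}$ with centres within $0.001$ of $0.14,0.22,\dots,0.86$;
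\item three pairs $\mathsf a,\mathsf b,\mathsf t$ with centres within $0.001$ of $0.5$;
\item the letter $\A$, with $S_\A(x)=z+\lambda x$ and $0.52<z<0.58$.
\end{itemize}
The letters in the thirteen pairs other than $\mathsf e$ are called \emph{inner}. Their centres and $z$ are the parameters, and range over an open box in $\R^{14}$.

The letters $\mathsf e^\pm$ have probability $10^{-6}$, and $\mathsf t^\pm$ have probability $10^{-\beta}$. The other $25$ non-zero letters have probability $10^{-3}$, so that $p_0>0.97$. Let $\mathbb P$ be the Bernoulli measure on infinite words and $\pi$ the coding map.

The images of $U=[0.05,0.95]$ under the $\mathsf g$-letters cover $U$. Hence $K=[0,1]$, and each point of $U$ has a coding by $\mathsf g$-letters. We have $K_c\subseteq[0.03,1]$ for $c\ne0$, and $K_c\subseteq[0,0.97]$ for $c\ne\mathsf e^+$. Therefore
\[
\alpha_0=-\log_{10}p_0<0.014,\qquad\alpha_1=6.
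\]
The letters of probability at least $10^{-6}$ cover $K$, so $D=6$. Also $\beta=\max_c\log p_c/\log r_c$.

We will place $z$ extremely close to the fixed points of a sequence of orientation reversing words of small weight.

\begin{proposition}\label{param}
There are a choice of parameters, orientation reversing words $v_j,w_j$, and integers $m_j,L_j$ $(j\ge1)$ with the following properties. The word $w_j$ consists of $k_j$ inner letters, $\log p_{w_j}/\log r_{w_j}\to\beta$, and
\[
v_{j+1}=w_jw_j\A\,0^{L_j-2k_j-1}\mathsf e^-,\qquad\max\{|v_j|,k_j^2\}<m_j<L_j=|v_{j+1}|-1.
\]
Moreover, if $x_j$ is the fixed point of $S_{w_j}$, then
\begin{enumerate}
\item[(P1)] $|S_{v_j}(0)-z|<\lambda^{m_j}$;
\item[(P2)] $\lambda^{L_j+1}<z-x_j<\lambda^{L_j}$;
\item[(P3)] $\mathbb P(F_j)<\lambda^{L_j/3}$, where $F_j$ is the set of $\omega$ with $|\pi(\omega)-x_j|\le\lambda^{L_j}$ that do not begin with any of the words $w_j^i\A$, $0\le i<L_j/(2k_j)$.
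\end{enumerate}
\end{proposition}

\begin{proof}
Each of (P1)--(P3) is an open condition on the parameters; for (P3) this is because $\mathbb P(F_j)$ is upper semicontinuous. We argue by induction. Suppose we have a parameter at which the conditions with index less than $j$ hold and $z=S_{v_j}(0)$, where $v_j$ begins with $\mathsf a^+$ or $\mathsf b^+$. We find an arbitrarily close parameter with the same properties for $j+1$. A nested sequence of closed balls then gives the result. To start, take $v_1=\mathsf b^+\mathsf g_6^-$, for which $S_{v_1}(0)\approx0.554$.

\smallskip
\emph{Choice of $w_j$.} Suppose that $v_j$ begins with $\mathsf b^+$; the other case is symmetric. Since $S_{\mathsf a^+}^{-1}(z)\in U$, the point $z$ has a coding by $\mathsf a^+$ followed by $\mathsf g$-letters. Let $w$ consist of its first $n$ letters followed by $n^2$ letters from the pair $\mathsf t$, with signs chosen so that $S_w$ reverses orientation. Let $k=|w|$, and let $x$ be the fixed point of $S_w$. Then $|x-z|\le\lambda^n$, and $\log p_w/\log r_w\to\beta$ as $n\to\infty$.

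Vary $d_{\mathsf a}$, and adjust $z$ so as to keep $z=S_{v_j}(0)$. All these quantities are affine in the parameters, and summing geometric series gives
\[
|\partial z/\partial d_{\mathsf a}|\le1/8,\qquad\partial x/\partial d_{\mathsf a}\ge8/9.
\]
So a change of size $O(\lambda^n)$ achieves $z=S_{v_j}(0)=x$. Fix a large $n$, put $w_j=w$, and choose $m_j>\max\{|v_j|,k^2\}$. Then (P1) holds near the new parameter.

\smallskip
\emph{A generic perturbation.} We now move on the hyperplane $z=x$, using the thirteen centres as coordinates. For $0\le i<k$, let $y_i$ be the image under $\pi$ of the $i$th shift of $w^\infty$, and let $c_i$ be the first letter of that shift. Call $(i,c)$ a \emph{deviation} if $c\ne c_i$ and $(i,c)\ne(0,\A)$. We claim that for almost every parameter on the hyperplane, every deviation satisfies
\begin{equation}\label{generic}
\mathbb P\{\omega:|\pi(c\omega)-y_i|\le r\}\le r^{3/4}\quad\text{for all small }r.
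\end{equation}

If $c$ is the partner of $c_i$, then $y_i\notin K_c$ and the claim is clear. In the other cases we differentiate $\pi(c\omega)-y_i$ with respect to one centre. If $c\ne\A$, we use the centre of $c_i$. If $c=\A$, we use $d_{\mathsf a}$, noting that $i>0$ and so $c_i\ne\mathsf a^\pm$. The derivative of $z=x$ with respect to any centre is at most $10/9$ in absolute value. So in both cases our derivative has absolute value at least
\[
\tfrac89-\tfrac19-\tfrac{10}{81}>\tfrac12.
\]
By Fubini's theorem, the left side of \eqref{generic} has integral $O(r)$ over the parameters. Markov's inequality and the Borel--Cantelli lemma along $r=2^{-l}$ prove the claim. Choose a nearby parameter satisfying \eqref{generic}.

\smallskip
\emph{Choice of $L_j$.} Keep the centres fixed. For large $L=L_j$, replace $z=x$ by
\[
z=x+0.9\lambda^{L}/(1-\lambda^{2k}).
\]
Then $z=S_{v_{j+1}}(0)$, and (P2) holds. The points $y_i$ do not move, and each $\pi(\omega)$ moves by less than $2\lambda^L$.

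Let $n_*=\lceil L/(2k)\rceil$. The sequences beginning with $w^{n_*}$ have probability at most $\lambda^{3L/2}$. Any other $\omega\in F_j$ first differs from $w^\infty$ at one of the first $n_*k$ places, and does so by a deviation $(i,c)$. Its tail $c\omega'$ from that place satisfies $|\pi(c\omega')-y_i|\le\lambda^{L/2-k}$, so this distance was at most $3\lambda^{L/2-k}$ before $z$ was moved. By \eqref{generic}, $\mathbb P(F_j)=O(L\lambda^{3L/8})$, with a constant independent of $L$. Hence (P3) holds for large $L$.
\end{proof}

Fix these parameters, and let $\mu$ be the resulting measure. The interval $K_{w_j^i\A}$ has the endpoint
\begin{equation}\label{apex}
S_{w_j^i\A}(0)=x_j+(-\lambda^{k_j})^i(z-x_j),
\end{equation}
and extends from it away from $x_j$. We draw two consequences. The first shows that the points just to the left of $z$ are covered by words of large weight.

\begin{lemma}\label{shield}
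Let $m$ be a large integer, $h$ an integer with $0\le h\le m/2$, and $x\in[z-\lambda^m,z]$. There is a word $u\A v$ of length $m+h$, with $O(h+\sqrt m)$ non-zero letters, such that $u$ consists of inner letters and $\dist(x,K_{u\A v})\le\lambda^{m+h}$.
\end{lemma}

\begin{proof}
It is enough to find a word $g$ of this form with $|g|\le m+h$, and a point $\tilde x\in K_g$ with
\[
|\tilde x-x|\le\lambda^{m+h},\qquad|\tilde x-S_g(0)|\le\lambda^{m-3}.
\]
For we can then append zeros until the length is at least $m-3$, followed by at most $h+3$ further letters, keeping $\tilde x$ in the interval.

Let $t=z-x$. If $t\le\lambda^{m+h}$, take $g=\A$ and $\tilde x=z$. Otherwise $\lambda^{m'+1}<t\le\lambda^{m'}$ for an integer $m'\in[m,m+h)$, and one of two cases occurs for some $j\ge2$.

\textbf{Case 1:} $|v_j|<m'<m_j$. By (P1), $0<S_{v_j}(0)-x\le2t\le r_{v_j}$. As $S_{v_j}$ reverses orientation, $x\in K_{v_j}$. Take $g=v_j$ and $\tilde x=x$. This word has $2k_{j-1}+2=O(\sqrt m)$ non-zero letters.

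\textbf{Case 2:} $m_j\le m'\le L_j+1$. Now $k_j\le\sqrt{2m}$, and (P2) gives $0<z-x_j<100t$. Choose $\tilde x$ within $\lambda^{m+h}$ of $x$ and with $|\tilde x-x_j|\ge\lambda^{m+h}$. Then $|\tilde x-x_j|\le\lambda^{m-3}$. Let $i$ be least such that the point \eqref{apex} lies between $x_j$ and $\tilde x$. Then $ik_j\le h+2+2k_j\le m-4$. So $K_{w_j^i\A}$ is long enough to contain $\tilde x$, and we take $g=w_j^i\A$.
\end{proof}

The second consequence describes small balls about $x_j$.

\begin{lemma}\label{small}
Write $w,k,L$ for $w_j,k_j,L_j$, and let $n\ge0$. If $\omega\notin F_j$ and $|\pi(\omega)-x_j|\le\lambda^{nk+L+1}$, then $\omega$ begins with $w^i\A\,0^{L+(n-i)k-1}$ for some $i$ with $n<i<L/(2k)$.
\end{lemma}

\begin{proof}
We have $\omega=w^i\A\omega'$ for some $i<L/(2k)$, and
\[
|\pi(\omega)-x_j|=\lambda^{ik}\bigl(z-x_j+\lambda\pi(\omega')\bigr).
\]
By (P2), this forces $i>n$ and $\pi(\omega')\le\lambda^{L+(n-i)k}$. Now use the inclusion $K_c\subseteq[0.03,1]$ for $c\ne0$.
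\end{proof}

\subsection{A measure on the interval}

\begin{proof}[Proof of Theorem C]
Take $\beta=\beta_0$ above. We first verify condition (iii) of Theorem~\ref{finite}. For the edges $(c,1)$ it holds because $\alpha_1=D$. For an edge $(c^\pm,0)$, the interval $J_\zeta(t)$ contains the interval of a word $c^\mp0^lv$ with $\lambda^l\ge\lambda t$ and $|v|$ bounded. So it has measure at least a constant times $t^{\alpha_0}$.

For the edge $(\A,0)$, apply Lemma~\ref{shield} to the midpoint of $J_\zeta(t)$, with $\lambda^{m+1}<t\le\lambda^m$ and $h=3$. This gives $\mu(J_\zeta(t))\ge p_0^me^{-O(\sqrt m)}$. Thus $\dimqa\mu\le\beta$.

For the reverse inequality, let $\delta=1/(4\beta)$. In the notation of Lemma~\ref{small}, put
\begin{equation}\label{radii}
n=\lceil\delta L/k\rceil,\qquad R=2\lambda^L,\qquad r=\lambda^{nk+L+1}\le R^{1+\delta}.
\end{equation}
Note that $nk=\delta L+O(\sqrt L)$. The ball $B(x_j,R)$ contains $K_{\A0^{L-1}}$, so $\mu(B(x_j,R))\ge10^{-3}p_0^L$. By (P3) and Lemma~\ref{small},
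\[
\mu(B(x_j,r))\le\lambda^{L/3}+\sum_{i>n}p_w^ip_0^{L+(n-i)k-1}\le\lambda^{L/3}+p_w^np_0^L\le2p_w^np_0^L
\]
for large $j$. The last step uses $p_w^np_0^L\ge\lambda^{(1/4+\alpha_0)L+o(L)}$. The ratio of the two measures is therefore at least a constant times $p_w^{-n}=(R/r)^{\beta+o(1)}$. Hence $H(\delta)\ge\beta$.
\end{proof}

\subsection{A measure on the square}
We take $\beta=7$ and add a vertical coordinate. It is designed so that the words $w_j^i\A$ lose weight much faster as $i$ increases.

Define $\gamma=\sum_l\gamma_l10^{-l}$ by $\gamma_1=0$ and
\[
\gamma_l=\lfloor1/u\rfloor\bmod2\qquad\text{for }l=2^i(1+u),\ i\ge0,\ 0<u\le1 .
\]
Then $0<\gamma<1/9$. Let $N(b,n)$ be the number of $l\le n$ with $\gamma_{l+b}\ne\gamma_l$. We need two properties.
\begin{enumerate}
\item[(G1)] If $b=o(n)$, then $N(b,n)=o(n)$.
\item[(G2)] For every integer $Q\ge1$ there is $\delta_0\in(0,1/4]$ such that, for large $L$ and $1\le b\le\delta_0L$, both $N(b,L/3)$ and $\#\{l\le L/3:\gamma_{l+b}=1\}$ are at least $Qb$.
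\end{enumerate}
For (G1), fix $Q$ and discard the $O(n/Q)$ indices with $l\le n/Q$ or $u\le1/Q$. The remaining indices up to $2n$ form a bounded number of intervals on which $\gamma_l$ is constant. For (G2), a dyadic block in $(L/12,L/3]$ contains $2Q+1$ consecutive runs of alternating value, each of length at least a constant times $L$.

Let $q_5=0.91$, and $q_d=0.01$ for the other decimal digits $d$. For real $y$, put $\Pi_n(y)=q_{y_1}\cdots q_{y_n}$, where $y_1,y_2,\dots$ are the decimal digits of $y\bmod1$. Since $q_0=q_9$, carries have no effect on this product except at the place where they stop. Hence
\begin{equation}\label{carry}
\Pi_n(y\pm10^{-l})\le91\,\Pi_n(y)\qquad(l\le n).
\end{equation}
In particular, changing $y$ by $O(10^{-n})$ changes $\Pi_n(y)$ by a bounded factor.

Our planar similarities are the following maps $(c,d):(x,y)\mapsto(S_c(x),(y+d)/10)$.
\begin{itemize}
\item For every letter $c$ and digit $d\in\{0,\dots,9\}$ there is a \emph{plain} map. Its probability is $p_cq_d$ if $c\in\{0,\mathsf e^\pm\}$, and $p_cq_d/2$ otherwise.
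\item For inner $c$ there are nine more maps, with $d=\frac12,\frac32,\dots,\frac{17}2$, each of probability $p_c/18$.
\item For $c=\A$ there are nine more maps, with $d=\gamma,1+\gamma,\dots,8+\gamma$, each of probability $p_\A/18$.
\end{itemize}
The self-similar measure $\nu$ of this system has support $[0,1]^2$, and its sequence of horizontal letters has law $\mathbb P$. Write $\square(x,y;r)=B(x,r)\times B(y,r)$. Theorem D follows from the next two propositions.

\begin{proposition}
The measure $\nu$ is quasi-doubling.
\end{proposition}

\begin{proof}
Let $W_m(x,y)$ be the total weight of the planar words of length $m$ whose squares meet $B(x,\lambda^m)\times\{y\}$. Clearly $W_m(x,y)\le\nu(\square(x,y;2\lambda^m))$. So it suffices to prove that, for $(x,y)\in[0,1]^2$ and $1\le m\le n$,
\begin{equation}\label{twosteps}
\nu(\square(x,y;\lambda^m))\le Cm\,W_m(x,y),\qquad W_m(x,y)\le e^{o(n)}W_{m+h}(x,y)\ \text{ if }h=o(n).
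\end{equation}

For the first inequality, take a word of length $m$ whose square meets $\square(x,y;\lambda^m)$. Suppose that its vertical interval first misses $y$ at place $l$. All the later maps, apart from a bounded number at the end, must then be plain with digit $0$, or plain with digit $9$. From place $l$ onwards, replace the maps by plain ones that have the same horizontal letters and keep $y$ in the vertical interval. Since $q_0=q_9=\min q_d$, the weight drops by at most a constant factor. For each $l$ this replacement is boundedly many to one, and the inequality follows.

For the second inequality, a word whose square contains $(x,y)$ can be extended by $h$ maps that keep $(x,y)$ in the square, at a cost $e^{O(h)}$ in weight. Group the other words by the place where the horizontal interval first misses $x$, and rescale by the prefix before that place. We are reduced to the following claim: if $x\notin K_c$ and $m\le n$, then the words counted in $W_m(x,y)$ that begin with a given map $(c,d)$ have total weight $W\le e^{o(n)}W_{m+h}(x,y)$.

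If $m\le2h+\sqrt n$, the claim holds because $W_{m+h}\ge e^{-O(m+h)}$. So assume that $m$ is larger and that $W>0$. Then $x$ is within $\lambda^m$ of an endpoint $S_c(a)$. Apart from a bounded number at the end, the horizontal letters after $c$ are all $\mathsf e^+$ if $a=1$, and all $0$ if $a=0$.

If $a=1$, then $W=O(10^{-6m})$. Also $x\in[0.03,0.97]$, so $x$ has a coding in which all letters after the first are $\mathsf g$-letters. The corresponding plain maps have probability greater than $10^{-6}$. Hence $W_{m+h}$ is at least a constant times $10^{-6(m+h)}$, and the claim holds.

Let $a=0$, and put $y^*=10y-d$. By \eqref{carry}, $W=O(p_0^m\Pi_m(y^*))$. It is enough to find one word counted in $W_{m+h}(x,y)$ whose weight is at least $e^{-o(n)}p_0^m\Pi_m(y^*)$.

If $c$ belongs to a pair, we use its partner with the same $d$, followed by zeros with the digits of $y^*$, and then $h$ further maps. If $c=\A$, we use the horizontal word $u\A v$ of Lemma~\ref{shield}, for which $b=|u|=o(n)$. When $d$ is an integer, we use plain maps with the digits of $y$.

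There remains the case $c=\A$ with $d\equiv\gamma\pmod1$. Here $y$ lies in $Y=[\gamma/10,(9+\gamma)/10]$. The interval $Y$ is covered by its images $(Y+d')/10$ with $d'\in\{0,\frac12,1,\dots,9\}$, and all these values $d'$ are available for inner letters. So we can choose vertical maps for the letters of $u$ that keep the rescaled position of $y$ in $Y$. We can then choose a non-plain map for $\A$ whose vertical interval contains that position. After these $b+1$ maps the rescaled position is
\[
y^{**}\equiv10^{b+1}y-\gamma\equiv10^by^*+\sum_{l\ge1}(\gamma_{l+b}-\gamma_l)10^{-l}\pmod 1 .
\]
Continue along $v$ with plain maps and the digits of $y^{**}$. The resulting word has weight at least $e^{-o(n)}p_0^m\Pi_m(y^{**})$. By \eqref{carry} and (G1),
\[
\Pi_m(y^{**})\ge91^{-N(b,m)-O(1)}\,\Pi_m(10^by^*)\ge e^{-o(n)}\Pi_m(y^*).
\]
This proves the claim, and with it \eqref{twosteps}.
\end{proof}

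\begin{proposition}
We have $\dimqa\nu=\infty$.
\end{proposition}

\begin{proof}
Fix $Q$, take $\delta_0$ from (G2), and let $\delta=\delta_0/Q$. Define $n,R,r$ by \eqref{radii}. Put $y=(4+\gamma+5/9)/10$ and $p=p_0q_5>0.88$.

The word $(\A,4+\gamma)(0,5)^{L-1}$ has its square inside $\square(x_j,y;R)$. So $\nu(\square(x_j,y;R))$ is at least a constant times $p^L$.

Now consider the sequences that code points of $\square(x_j,y;r)$. Outside a set of probability $\lambda^{L/3}$, their horizontal letters begin as in Lemma~\ref{small}. Fix $i$ as in that lemma and put $b=ik$, so that $\delta L<b<L/2$. After the first $b+1$ maps, the rescaled position of $y$ is congruent modulo $1$ to
\[
y^{**}=5/9+10^b\gamma-\epsilon\gamma,\qquad\epsilon\in\{0,1\}.
\]
The decimal digits of $y^{**}$ are $5+\gamma_{l+b}-\epsilon\gamma_l$. If $b\le\delta_0L$, then by (G2) at least $Qb$ of the first $L/3$ of them differ from $5$.

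The next $L-b-1$ maps have horizontal letter $0$, and so are plain. Their digits must approximate $y^{**}$ to within $O(\lambda^{L-b-1})$. By \eqref{carry}, the sequences with this value of $i$ have probability $O(p_w^ip^{L-b})$, and this improves to $O(p_w^ip^{L-b}91^{-Qb})$ if $b\le\delta_0L$. Since $p_w^ip^{-b}\le\lambda^{2b}$ and $Qb\ge\delta_0L$, the probability is $O(p^L\lambda^{\delta_0L}\lambda^b)$ in both cases.

We sum over $i$, and note that $\lambda^{L/3}\le p^L\lambda^{L/4}$. This gives $\nu(\square(x_j,y;r))=O(p^L\lambda^{\delta_0L})$. As $R/r=\lambda^{-\delta L+o(L)}$, we obtain
\[
\frac{\nu(\square(x_j,y;R))}{\nu(\square(x_j,y;r))}\ge(R/r)^{Q+o(1)}\qquad(j\to\infty).
\]
Replacing squares by balls changes the radii only by constant factors, so $H(\delta/2)\ge Q$. Since $Q$ was arbitrary, $\dimqa\nu=\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Baker} S. Baker, \textit{Iterated function systems with super-exponentially close cylinders}, Adv. Math. \textbf{379} (2021), 107548.

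\bibitem{BK} B. B\'ar\'any and A. K\"aenm\"aki, \textit{Super-exponential condensation without exact overlaps}, Adv. Math. \textbf{379} (2021), 107549.

\bibitem{FFK} K. J. Falconer, J. M. Fraser and A. K\"aenm\"aki, \textit{Minkowski dimension for measures}, arXiv:2001.07055.

\bibitem{FH} J. M. Fraser and D. Howroyd, \textit{On the upper regularity dimensions of measures}, Indiana Univ. Math. J. \textbf{69} (2020), 685--712.

\bibitem{HH} K. E. Hare and K. G. Hare, \textit{Intermediate Assouad-like dimensions for measures}, arXiv:2004.05133.

\bibitem{HHT} K. E. Hare, K. G. Hare and S. Troscheit, \textit{Quasi-doubling of self-similar measures with overlaps}, J. Fractal Geom. \textbf{7} (2020), 233--270. Statement numbers refer to arXiv:1807.09198.

\bibitem{HT} K. E. Hare and S. Troscheit, \textit{Lower Assouad dimension of measures and regularity}, arXiv:1812.05573.

\bibitem{KLV} A. K\"aenm\"aki, J. Lehrb\"ack and M. Vuorinen, \textit{Dimensions, Whitney covers, and tubular neighborhoods}, Indiana Univ. Math. J. \textbf{62} (2013), 1861--1889.

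\bibitem{LN} K.-S. Lau and S.-M. Ngai, \textit{Multifractal measures and a weak separation condition}, Adv. Math. \textbf{141} (1999), 45--96.

\bibitem{LuXi} F. L\"u and L. Xi, \textit{Quasi-Assouad dimension of fractals}, J. Fractal Geom. \textbf{3} (2016), 187--215.

\bibitem{Pliss} V. A. Pliss, \textit{On a conjecture of Smale}, Differ. Uravn. \textbf{8} (1972), 268--282.

\bibitem{PS} M. Pollicott and K. Simon, \textit{The Hausdorff dimension of $\lambda$-expansions with deleted digits}, Trans. Amer. Math. Soc. \textbf{347} (1995), 967--983.

\bibitem{Zerner} M. P. W. Zerner, \textit{Weak separation properties for self-similar sets}, Proc. Amer. Math. Soc. \textbf{124} (1996), 3529--3539.

\end{thebibliography}
\end{document}
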